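# Phenomenology of the Fluxed MSSM at All Scales: Electroweak Vacua, Their Lifetime and the Higgs Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluxed MSSM has soft terms $M_{1/2}=m_0=M$, $A_0=-3M$, $B=-2M$. Its electroweak vacua were found numerically for $M$ near the TeV scale, and were assumed to be long-lived. We solve the model analytically at one loop, in the regime dominated by the top Yukawa coupling, for all supersymmetry-breaking scales from 1 TeV to about $10^{13}$ GeV. We prove that every solution has $\mu<0$ and lies on one of two branches, each carrying at most one solution at a given scale and top mass. One branch exists at every scale. The other is new and appears at high scales. We also prove a closed-form lower bound on the tunnelling action out of the electroweak vacuum. It holds for the tree-level potential of the general flavour-diagonal MSSM, with all 49 complex scalars and the gauge fields free to vary. Together these results give a solution with $M\simeq1.5\times10^8$ GeV, $\tan\beta\simeq1.5$ and $\mu\simeq-1.6M$, which agrees with the measured Higgs mass and has tunnelling action above $2\times10^4$.

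## 1 Introduction

Most of the freedom in the minimal supersymmetric standard model (MSSM) lies in its soft terms, and string compactifications can relate these to one another. A particularly rigid pattern was proposed by Ibáñez [1], for matter on D7-branes in a Type IIB background with 3-form flux. At the unification scale $M_X$ it reads

$$M_{1/2}=m_0=M,\qquad A_0=-3M,\qquad B=-2M. \tag{1.1}$$

Radiative electroweak symmetry breaking (EWSB) then determines $\mu$ and $\tan\beta$ as functions of $M$.

Allanach, Brignole and Ibáñez [2] studied this "fluxed MSSM" with a two-loop spectrum code, for $M\lesssim1.3$ TeV and a top mass around 178 GeV. They found no solution for $\mu>0$ and two for $\mu<0$, with $\tan\beta\simeq3$–$5$ and $25$–$40$. They also found deeper minima that break charge or colour, and assumed that tunnelling into them is slow.

We go beyond that analysis in three ways.

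1. We count the solutions analytically over ten decades in $M$, in the regime where the bottom and tau Yukawa couplings do not affect the running. This reveals a further branch.
2. We replace the assumption of slow tunnelling by a bound on the action that covers every direction in field space. The bound is not specific to eq. (1.1).
3. We show that the unmodified conditions (1.1) give a long-lived vacuum with the observed Higgs mass at an intermediate value of $M$.

Several lines of earlier work are close to ours. Models with a prescribed $B$ were studied numerically at the TeV scale in [3]. Later work on modulus dominance turned to other modular weights, arguing that those behind eq. (1.1) do not give a large top Yukawa coupling in the brane constructions considered [4]. We treat eq. (1.1) simply as a boundary condition. Intermediate-scale flux breaking was proposed in [5]. Ibáñez and Valenzuela [6] showed that unified Higgs soft masses at such scales give a Higgs mass near 126 GeV; see [7] for a recent supergravity model. In [6], $\mu/M$ is an input and $B$ is adjusted to obtain EWSB. That freedom is absent here.

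Analytic conditions for absolute stability along selected field directions are given in [8, 9]. Lifetimes are normally computed numerically for a subset of the fields, sometimes with an empirical fit [10, 11]. General lower bounds on multi-field actions appear in [12, 13]. The closest is that of Sato and Takimoto [13], which requires the maximum of $-V/|\phi|^4$ and which they applied to three MSSM fields. We bound this maximum in closed form over the whole MSSM field space, and we know of no earlier result of that kind.

We use the sign conventions of [2], with $M>0$, and define $M_X$ by $g_1=g_2$. The superpartners are removed at $M_S=\sqrt{m_Qm_U}$, where $m_Q$ and $m_U$ are the stop soft masses. The spectrum is computed with the following approximations:

* one-loop running above $M_S$, with the top coupling $h_t$ as the only Yukawa coupling;
* tree-level minimisation at $M_S$, neglecting $M_Z^2/M^2$;
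* tree-level matching to the Standard Model (SM) Yukawa couplings, $g_t=h_t\sin\beta$ and $g_{b,\tau}=h_{b,\tau}\cos\beta$.

The SM couplings at $10^5$, $10^8$ and $10^{12}$ GeV come from the tables of [14], which use $m_t=172.4(7)$ GeV, $m_h=125.10(14)$ GeV and $\alpha_s(M_Z)=0.1179(10)$. Those at 1 TeV follow by one-loop running from the entries of [14] at 173.1 GeV. Our numerical results are direct evaluations of the formulae below. No spectrum or tunnelling code was used.

## 2 Electroweak Symmetry Breaking

For $M_Z\ll M$, the minimisation conditions say that the Higgs mass matrix has one zero and one positive eigenvalue. With $m_i^2=m_{H_i}^2+\mu^2$ for $i=1,2$, they are

$$m_1^2m_2^2=\mu^2B^2,\qquad \tan^2\beta=\frac{m_1^2}{m_2^2},\qquad \mu B>0, \tag{2.1}$$

with $m_A^2=m_1^2+m_2^2>0$. Masses in the fluxed model are given in units of $M$ unless stated otherwise.

### 2.1 Soft terms

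The one-loop solution is long known [15]. We derive it in a form suited to inequalities, using the idea that soft terms are derivatives of the supersymmetric running [16].

Let $t=\ln(M_X^2/Q^2)$, $a_k=g_k^2/16\pi^2$, $Y=h_t^2/16\pi^2$ and $b_k=(\frac{33}5,1,-3)$. For each chiral field put

$$\gamma_i=\sum_kc_{ik}a_k-\kappa_iY .$$

Here $\kappa_i=3,2,1$ for $H_2,U_3,Q_3$ and vanishes otherwise. The coefficients $c_{ik}$ are

$$H_{1,2},L:\ (\tfrac3{10},\tfrac32,0),\quad E:\ (\tfrac65,0,0),\quad Q:\ (\tfrac1{30},\tfrac32,\tfrac83),\quad U:\ (\tfrac8{15},0,\tfrac83),\quad D:\ (\tfrac2{15},0,\tfrac83).$$

The couplings obey $\dot a_k=-b_ka_k^2$ and $\dot Y=Y(\gamma_{H_2}+\gamma_{U_3}+\gamma_{Q_3})$. The gaugino masses are $M_k=a_k/a_k(0)$.

Write $A_{ijl}=-(\alpha_i+\alpha_j+\alpha_l)$ and $B=-(\alpha_{H_1}+\alpha_{H_2})$. Then eq. (1.1) says that every $\alpha_i$ and every soft squared mass equals one at $t=0$. The remaining renormalisation group equations are

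$$\dot\alpha_i=\sum_kc_{ik}a_kM_k+\kappa_iYA_t,\qquad \dot m_i^2=2\sum_kc_{ik}a_kM_k^2-\kappa_iY(\Sigma+A_t^2), \tag{2.2}$$

where $\Sigma=m_{H_2}^2+m_Q^2+m_U^2$. They are solved by

$$\alpha_i=1+\theta\int_0^t\gamma_i\,dt',\qquad m_i^2=(1+\theta)\alpha_i,\qquad \theta=\sum_k\frac{\partial}{\partial\ln a_k(0)}+3\frac{\partial}{\partial\ln Y(0)} . \tag{2.3}$$

To check this, differentiate in $t$ and use

$$\theta a_k=a_kM_k,\quad (1+\theta)\theta a_k=2a_kM_k^2,\quad \theta Y=-YA_t,\quad (1+\theta)\theta Y=Y(\Sigma+A_t^2).$$

Now let $c_k=(\frac{13}{15},3,\frac{16}3)$, $\mathcal E=\prod_k[1+b_ka_k(0)t]^{c_k/b_k}$ and $\mathcal F=\int_0^t\mathcal E\,dt'$. Then $Y=Y(0)\mathcal E/[1+6Y(0)\mathcal F]$. Define

$$u_k=a_kt,\qquad G=\sum_kc_ku_k,\qquad \xi=\frac{t\mathcal E}{\mathcal F},\qquad P=2+\xi,\qquad y=\frac{6Yt}{\xi}=\frac{6Y(0)\mathcal F}{1+6Y(0)\mathcal F}.$$

The variable $y\in(0,1)$ is the ratio of $h_t^2$ to its quasi-fixed-point value.

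Since $\theta\mathcal E=t\dot{\mathcal E}=G\mathcal E$, we have $\theta\mathcal F=(\xi-1)\mathcal F$. It follows that

$$\theta\!\int_0^t\! a_k\,dt'=u_k,\qquad 6\,\theta\!\int_0^t\! Y\,dt'=yP,\qquad \theta y=y(1-y)P,\qquad \theta\xi=\xi(1+G-\xi).$$

Eq. (2.3) therefore becomes

$$\alpha_i=1+\sum_kc_{ik}u_k-\frac{\kappa_i}6\,yP,\qquad m_i^2=1+\sum_kc_{ik}u_k(2-b_ku_k)-\frac{\kappa_i}3J, \tag{2.4}$$

$$J=\frac y2\left[K+(1-y)P^2\right],\qquad K=P+\xi(1+G-\xi). \tag{2.5}$$

With $\delta=\frac3{10}u_1+\frac32u_2$ and $n=m_{H_1}^2$, the Higgs sector has

$$m_{H_2}^2=n-J,\qquad B=-(2+2\delta-\tfrac12yP). \tag{2.6}$$

The coefficients in these expressions are fixed by the gauge couplings at $M_S$:

$$u_k=\frac{5g_k^2}{28}\left(\frac1{g_1^2}-\frac1{g_2^2}\right),\qquad \frac1\xi=\int_0^1ds\prod_k(1-b_ku_ks)^{c_k/b_k}. \tag{2.7}$$

The top mass enters only through

$$y\sin^2\beta=R,\qquad R\equiv\frac{6g_t^2\,t}{16\pi^2\xi}. \tag{2.8}$$

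| $M_S$/GeV | $10^3$ | $10^5$ | $10^8$ | $10^{12}$ |
|---|---|---|---|---|
| $g_1^2$ | 0.2185 | 0.2309 | 0.2520 | 0.2868 |
| $g_2^2$ | 0.4074 | 0.3800 | 0.3445 | 0.3061 |
| $g_3^2$ | 1.116 | 0.7588 | 0.5158 | 0.3620 |
| $g_t$ | 0.859 | 0.7115 | 0.5892 | 0.4891 |
| $10^2g_b$ | 1.40 | 1.10 | 0.863 | 0.686 |
| $10^2g_\tau$ | 1.01 | 1.03 | 1.02 | 0.996 |
| $t$ | 59.8 | 47.9 | 30.1 | 6.20 |
| $G$ | 2.789 | 1.635 | 0.762 | 0.122 |
| $\xi$ | 2.570 | 1.908 | 1.408 | 1.062 |
| $K$ | 7.704 | 5.296 | 3.906 | 3.125 |
| $\delta$ | 0.2564 | 0.1941 | 0.1127 | 0.0214 |
| $n$ | 1.463 | 1.358 | 1.214 | 1.042 |
| $R$ | 0.653 | 0.483 | 0.282 | 0.0530 |
| $y_c$ | 0.11 | 0.15 | 0.18 | 0.20 |

*Table 1: SM inputs and derived quantities. The value $y_c$ is defined in section 2.2.*

From now on $M_S$ ranges from 1 TeV up to the scale, near $10^{13}$ GeV, at which $t$ vanishes. Throughout this range,

$$K\ge P,\qquad 1<n<1+2\delta,\qquad \xi>1,\qquad 4\delta<\xi<2+4\delta. \tag{2.9}$$

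The first inequality holds because $G$ increases along the flow, so that $t\mathcal E=\int_0^t(1+G)\mathcal E\,dt'\le(1+G)\mathcal F$. The second follows from eq. (2.4), since $0<b_ku_k<1$ for $k=1,2$.

For the others, note that $g_2/g_1$ and $g_3/g_2$ fall with energy in the SM. By eq. (2.7), all $u_k$ then decrease with $M_S$, and so do $\delta$ and $\xi$. In particular $\delta<1/3$. The integrand in eq. (2.7) is at most $e^{-2\delta s}$, so

$$\xi\ge\frac{2\delta}{1-e^{-2\delta}}\ge1+\delta>4\delta .$$

Finally, below $10^5$ GeV Table 1 gives $\xi<2.6$ and $2+4\delta>2.7$. Above $10^5$ GeV it gives $\xi<2$.

### 2.2 Counting the solutions

*For every $M_S$ in this range and every value of $g_t$, the following hold.*

* *All solutions of eqs. (2.1) and (2.8) have $\mu<0$.*
* *They lie on two branches. The upper branch carries exactly one solution if $R<R_{\max}$, and none otherwise. Here $R_{\max}$ is the value of $\sin^2\beta$ on that branch at $y=1$.*
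* *The lower branch has smaller $|\mu|$. It carries exactly one solution if $R<y_c$, and none otherwise. Here $y_c$ is the unique root of $J(y)=n$ in $(0,1)$.*

The proof has four steps. A prime denotes $d/dy$.

**Sign of $\mu$.** Eqs. (2.6) and (2.9) give $-B>1+2\delta-\xi/2>0$. Since $\mu B>0$, we have $\mu<0$.

**Roots at fixed $y$.** The first condition in eq. (2.1) is

$$f(\mu^2)\equiv(\mu^2+n)(\mu^2+n-J)-B^2\mu^2=0. \tag{2.10}$$

The function $J(y)$ is concave, with $J(0)=0$ and $J(1)=K/2\ge1+\xi/2>n$. Hence $y_c$ exists and is unique, and $J'>0$ on $[0,y_c]$.

For $y>y_c$ we have $f(0)<0$, so there is exactly one positive root $\mu_+^2$.

Next, suppose $J'\ge0$, that is, $yP^2\le\frac12(K+P^2)$. Then

$$\begin{aligned}2J+B^2-4(1+\delta)^2&=y\left[K+P^2-2(1+\delta)P-\tfrac34yP^2\right]\\ &\ge yP\left[\tfrac58(1+P)-2-2\delta\right]\ \ge\ \tfrac18\,yP(\xi-1)>0 .\end{aligned}$$

As $(1+\delta)^2>n$, this gives $f(n)=n(4n-2J-B^2)<0$. Therefore

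$$J'\ge0\ \Longrightarrow\ \mu_+^2>n. \tag{2.11}$$

For $y<y_c$ we also have $f(0)>0$, so there is a second root $\mu_-^2\in(0,n)$. It tends to zero as $y\to y_c$. The two roots never meet, and they define the two branches.

**Monotonicity of $\tan\beta$.** Put $w=1-\cot^2\beta=J/m_1^2$. Implicit differentiation of eq. (2.10) gives

$$w'=\frac{|B|\,C}{m_1^4\;\partial f/\partial\mu^2},\qquad C=|B|J'(\mu^2-n)+PJ\mu^2 . \tag{2.12}$$

On the upper branch $\partial f/\partial\mu^2>0$. If $J'\ge0$, then $C>0$ by eq. (2.11). If $J'<0$, then $C>\mu^2(PJ+|B|J')$. Now $-J'<yP^2/2$, and eq. (2.9) gives $|B|\le1+(1-y)P$. Thus

$$-|B|J'<\tfrac12yP\left[P+(1-y)P^2\right]\le PJ,$$

and again $C>0$.

On the lower branch $\partial f/\partial\mu^2<0$. Here $yP(1+P-yP)\le2J<2n<P$. This rearranges to $(yP-1)(P-yP)<0$, so $yP<1$. Consequently

$$J'>\tfrac12P(P-1)>P,\qquad |B|>1+2\delta>n .$$

The product of the roots is $n(n-J)$, so eq. (2.11) gives $\mu_-^2<n-J$. Hence $C<J(Pn-|B|J')<0$.

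Thus $w'>0$ on both branches.

**The top mass.** On each branch $y\sin^2\beta$ is therefore continuous and strictly increasing from zero. It tends to $R_{\max}$ on the upper branch. On the lower branch $w\to1$ as $y\to y_c$, so it tends to $y_c$. Eq. (2.8) now gives the stated count, which completes the proof.

For the measured top mass, the upper solution exists at every $M_S$ in the range. To see this, note that eq. (2.1) implies $\cot^2\beta=B^2\mu^2/(\mu^2+n)^2\le B^2/4$. At $y=1$ we have $|B|=1+2\delta-\xi/2<1$, so $R_{\max}>0.8$. The quantities $R\xi$, $\xi$ and $\delta$ all decrease with $M_S$, so Table 1 bounds them between its columns. Above $10^5$ GeV this gives $R<0.66$. Below $10^5$ GeV it gives $R<0.89$ and $|B|<0.57$ at $y=1$, whence $R_{\max}>0.92$.

### 2.3 Deeper minima and the lifetime

Raising $M$ does not remove the need for a lifetime calculation. For $H_1$, $L$ and $E$, eq. (2.4) gives $m_i^2<2\alpha_i-1$. Hence

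$$3(m_{H_1}^2+m_L^2+m_E^2)<6|A_e|-9\le A_e^2 .$$

This violates a standard condition for absolute stability [8], by a small margin, at every scale.

We now bound the action for all decay channels at once. In this subsection $M_Z$ and all Yukawa couplings are kept, and eq. (1.1) is not assumed.

Take the tree-level potential of the R-parity conserving MSSM, without flavour mixing but with otherwise arbitrary soft terms. Suppose it has an electroweak vacuum with $\tan\beta\ge1$, $m_A>0$ and $\langle H_2^0\rangle=v_2$. For each charged sfermion $f$, let $m_{fL}^2$ and $m_{fR}^2$ be the soft squared masses plus the usual D-term shifts. Define

$$x_f=\begin{cases}h_f|A_f-\mu^*\cot\beta|&\text{for up-type squarks},\\ h_f|A_f\cot\beta-\mu^*|&\text{otherwise},\end{cases}\qquad \sigma_f=\frac{x_fv_2}{m_{fL}m_{fR}} .$$

Assume that these squared masses and those of the sneutrinos are positive, and that $\sigma_f<1$. Let $\hat A$ be the largest $|h_fA_f|$ among down-type squarks and sleptons.

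Choose any $\omega\in[0,1)$, and any $\nu\ge0$ for which

$$\tilde m^2\equiv m_A^2\sin^2\beta-\frac{|\mu|^2}{1+\nu}>0 .$$

Put $\omega_f=\omega$ for up-type squarks and $\omega_f=0$ otherwise, and define

$$\ell_f=\frac1{(1-\sigma_f)^2}\max\left\{0,\ \frac{x_f^2}{(m_{fL}+m_{fR})^2}-\omega_fh_f^2\right\}.$$

*Then every flat-space bounce out of the electroweak vacuum has action*

$$\boxed{\,S\ge\frac{32\pi^2}{3\lambda_*},\qquad \lambda_*=\max_f\ell_f+\frac{\omega}{1-\omega}\,\frac{h_b^2}{\sin^2\beta}+\nu h_t^2+\frac{\hat A^2}{\tilde m^2}\,} \tag{2.13}$$

No symmetry of the bounce and no path in field space is assumed.

Let $V_0$ be the vacuum energy. Let $\rho$ be the distance from the gauge orbit of the vacuum, in the norm $(\sum_i|\phi_i|^2)^{1/2}$. The main task is to prove that

$$V-V_0\ge-\tfrac14\lambda_*\rho^4 \tag{2.14}$$

everywhere. Both sides are gauge invariant, so we may set

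$$H_2=(0,\varphi),\quad \varphi\ge0,\qquad H_1=(\varphi\cot\beta,0)+\eta .$$

We write $N$ for the sum of $|\phi_i|^2$ over all sfermions.

**D-terms.** Let $D_Z$ be the D-term of the $Z$ generator and $D_0$ its vacuum value, so that $V_0=-\frac12D_0^2$. Then

$$V_D\ge\tfrac12D_Z^2\ge D_0D_Z+V_0 .$$

The term $D_0D_Z$ shifts each squared mass by $M_Z^2\cos2\beta\,(T_3-Q_{\rm em}\sin^2\theta_W)$. By the minimisation conditions, the neutral Higgs mass terms then combine into $m_A^2\sin^2\beta\,|\eta^0|^2$. For $\tan\beta\ge1$, the shift of $H_1^-$ is at least that of $H_1^0$. The Higgs mass terms are thus at least $m_A^2\sin^2\beta\,|\eta|^2$.

**F-terms.** Write the superpotential as

$$W=\Pi_u\cdot H_2+H_1\cdot\Pi_d-\mu H_1\cdot H_2,\qquad \Pi_u=\sum h_uQU,\qquad \Pi_d=\sum(h_dQD+h_eLE).$$

Let $\hat\Pi_d$ be $\Pi_d$ with $h_f$ replaced by $h_fA_f$. The Higgs F-terms are $|\Pi_u-\mu H_1|^2+|\Pi_d-\mu H_2|^2$. We expand these and drop only $|\Pi_d|^2$.

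Among the sfermion F-terms we keep two per generation. The first is $h_u^2\varphi^2|\tilde u|^2\ge\omega h_u^2\varphi^2|\tilde u|^2$. The second is

$$|h_u\varphi\,\tilde u^c-h_d\eta^-\tilde d^c|^2\ \ge\ \omega h_u^2\varphi^2|\tilde u^c|^2-\frac\omega{1-\omega}h_d^2|\eta^-|^2|\tilde d^c|^2 ,$$

where the difference of the two sides is a perfect square.

Adding the soft terms and taking the least favourable phases gives

$$V-V_0\ \ge\ V_\eta+\sum_fV_f-\frac\omega{1-\omega}h_b^2|\eta|^2N, \tag{2.15}$$

$$V_\eta=m_A^2\sin^2\beta\,|\eta|^2+|\Pi_u|^2-2|\mu||\eta||\Pi_u|-2|\eta||\hat\Pi_d|,$$

$$V_f=(m_{fL}^2+\omega_fh_f^2\varphi^2)|\tilde f|^2+(m_{fR}^2+\omega_fh_f^2\varphi^2)|\tilde f^c|^2-2x_f\varphi\,|\tilde f||\tilde f^c| .$$

The positive sneutrino mass terms have been dropped. The two components of each squark doublet occur in different $V_f$, so no mass term is used twice.

**The heavy doublet.** We have $(1+\nu)|\Pi_u|^2-2|\mu||\eta||\Pi_u|\ge-|\mu|^2|\eta|^2/(1+\nu)$. Also $|\Pi_u|\le h_tN/2$ and $|\hat\Pi_d|\le\hat AN/2$. Therefore

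$$V_\eta\ \ge\ -\nu|\Pi_u|^2+\tilde m^2|\eta|^2-2|\eta||\hat\Pi_d|\ \ge\ -\frac14\left(\nu h_t^2+\frac{\hat A^2}{\tilde m^2}\right)N^2 . \tag{2.16}$$

**The sfermion blocks.** We claim that

$$V_f+\ell_f(\varphi-v_2)^2\left(|\tilde f|^2+|\tilde f^c|^2\right)\ge0. \tag{2.17}$$

If $x_f\varphi\le m_{fL}m_{fR}$, then $V_f\ge0$ already. Otherwise $\varphi-v_2\ge(1-\sigma_f)\varphi$, and so

$$\omega_fh_f^2\varphi^2+\ell_f(\varphi-v_2)^2\ge q^2,\qquad q\equiv\frac{x_f\varphi}{m_{fL}+m_{fR}} .$$

The Cauchy–Schwarz inequality gives $(m_{fL}^2+q^2)(q^2+m_{fR}^2)\ge q^2(m_{fL}+m_{fR})^2=x_f^2\varphi^2$. The quadratic form in eq. (2.17) is thus non-negative.

**Distance from the vacuum.** Write $\rho^2=\rho_H^2+N$, where $\rho_H$ is the distance in the Higgs fields. Let $\tilde H_2=(H_2^{0*},-H_2^{+*})$. The functions

$$\varphi-v_2=|H_2|-v_2,\qquad \sin\beta\,|\eta|=|\sin\beta\,H_1-\cos\beta\,\tilde H_2|$$

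vanish on the vacuum orbit and have Lipschitz constant one. Each is therefore at most $\rho_H$ in modulus. Inserting eqs. (2.16) and (2.17) into eq. (2.15), and using $\rho_H^2N\le\rho^4/4$ and $N^2\le\rho^4$, proves eq. (2.14).

**The action.** This last step follows the strategy of [13]. Split the action of a bounce [17] as $S=S_G+S_K+S_V$. Here $S_G\ge0$ is the gauge action, $S_K=\int\sum_i|D_\mu\phi_i|^2$ and $S_V=\int(V-V_0)$.

The term $S_G$ is scale invariant. Stationarity under dilatations thus gives $S_K+2S_V=0$, so $S\ge S_K/2$. Since $\rho$ is gauge invariant and has Lipschitz constant one, $|\partial\rho|^2\le\sum_i|D_\mu\phi_i|^2$ almost everywhere.

For functions on $\mathbb R^4$ that vanish at infinity, the sharp Sobolev inequality [18] states that

$$\int\rho^4\le\frac3{32\pi^2}\left(\int|\partial\rho|^2\right)^2 .$$

With eq. (2.14) this gives

$$\frac{S_K}2=-S_V\le\frac{\lambda_*}4\,\frac{3}{32\pi^2}\,S_K^2 .$$

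A bounce leaves the vacuum orbit, so $S_K>0$, and eq. (2.13) follows.

As an illustration, keep only the top Yukawa coupling and take $m_A\sin\beta>|\mu|$ and $\sigma_t\ll1$. Set $\nu=0$ and let $\omega\to1$. With $X_t=A_t-\mu^*\cot\beta$,

$$|X_t|^2\le\left(1+\frac{0.26}{h_t^2}\right)(m_{tL}+m_{tR})^2\quad\Longrightarrow\quad S>400 .$$

The sum of the stop masses also appears in Le Mouël's conditions for absolute stability in the Higgs–stop subspace [9].

## 3 Phenomenology

We impose two constraints. First, the decay rate per unit volume, of order $M^4e^{-S}$, must lie below $H_0^4$, where $H_0$ is the Hubble constant. This requires $S\gtrsim4\ln(M/H_0)$, which is between 410 and 500 for the scales in Table 1.

Second, the quartic coupling in the SM potential $\lambda|H|^4$ must equal, at $M_S$, the value $\lambda_{\rm SM}$ implied by the measured Higgs mass. We use the matching condition of [19], converted to this normalisation and including the $g_t^4$ threshold:

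$$\lambda=\frac18\left(g_2^2+\frac35g_1^2\right)\cos^22\beta+\frac{3g_t^4}{16\pi^2}\,\tilde X\left(F_1-\frac{\tilde X}{12}F_2\right). \tag{3.1}$$

Here $\tilde X=X_t^2/(m_Qm_U)$ and, with $x=m_Q/m_U$,

$$F_1=\frac{x\ln x^2}{x^2-1},\qquad F_2=\frac{6x^2\left[2-2x^2+(1+x^2)\ln x^2\right]}{(x^2-1)^3}.$$

### 3.1 Upper branch of $\mu<0$

Table 2 gives the unique upper-branch solution at four scales. Each column can be checked by inserting its value of $y$ into eqs. (2.4)–(2.6) and (2.10), and then verifying eq. (2.8).

| $M_S$/GeV | $10^3$ | $10^5$ | $10^8$ | $10^{12}$ |
|---|---|---|---|---|
| $y$ | 0.719 | 0.596 | 0.401 | 0.0957 |
| $J$ | 4.88 | 3.42 | 2.18 | 0.555 |
| $B$ | −0.870 | −1.223 | −1.541 | −1.896 |
| $\mu$ | −1.99 | −1.76 | −1.61 | −1.33 |
| $\tan\beta$ | 3.14 | 2.07 | 1.53 | 1.12 |
| $m_A$ | 2.45 | 2.34 | 2.33 | 2.26 |
| $m_Q$ | 1.868 | 1.358 | 1.033 | 0.964 |
| $m_U$ | 1.223 | 0.658 | 0.437 | 0.848 |
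| $X_t$ | −1.868 | −1.455 | −1.346 | −1.632 |
| $A_b$ | −5.21 | −4.22 | −3.51 | −3.07 |
| $A_\tau$ | −3.61 | −3.47 | −3.28 | −3.06 |
| $\omega$ | 0.365 | 0.521 | 0.838 | 0.812 |
| $\lambda_*$ | 0.041 | 0.0092 | 0.0050 | 0.0029 |
| $S$ exceeds | 2500 | 11000 | 20000 | 35000 |
| $\lambda$, tree level | 0.045 | 0.025 | 0.010 | 0.001 |
| $\lambda$, eq. (3.1) | 0.058 | 0.034 | 0.016 | 0.003 |
| $\lambda_{\rm SM}$ | 0.096 | 0.0499(24) | 0.0153(41) | −0.0040(52) |

*Table 2: The upper branch. Mass parameters are evaluated at $M_S$, in units of $M$.*

The first column has $M\simeq660$ GeV and $\tan\beta=3.1$, inside the range found numerically in [2]. The upper branch is thus the continuation of their low $\tan\beta$ solution.

In every column all sfermion squared masses are positive and $|X_t|<m_Q+m_U$. In eq. (2.13) we therefore choose $\omega=X_t^2/(m_Q+m_U)^2$, which makes $\ell_t=0$. We also choose $\nu=0$, which makes $\tilde m^2=n$. The other $\ell_f$ are below $2\times10^{-4}$. The action then exceeds the required value by a factor of six or more. The first column justifies the lifetime assumption of [2] on this branch, for the present top mass.

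The Higgs mass distinguishes the columns. At $10^3$ and $10^5$ GeV the quartic coupling is too small. At $10^8$ GeV it agrees with the measurement, and the solution is

$$M\simeq1.5\times10^8\ {\rm GeV},\qquad\tan\beta\simeq1.5,\qquad\mu\simeq-1.6M . \tag{3.2}$$

The predicted and measured couplings fall at similar rates, so $M$ is only loosely determined. In particular, $10^{12}$ GeV is not excluded.

At the point (3.2), supersymmetric contributions to $b\to s\gamma$ and to the muon $g-2$ are negligible. The weak scale requires $\mu$ to be finely tuned. The lightest superpartner is the right-handed stop, at $0.44M$ against $0.68M$ for the bino. It must either decay or never be produced, and dark matter must have another origin. The unification scale is $3\times10^{14}$ GeV, where $g_3$ exceeds $g_{1,2}$ by 4%. Threshold corrections and proton decay at such a scale are discussed in [5].

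### 3.2 Lower branch of $\mu<0$

By Table 1, the condition $R<y_c$ fails at the first three scales and holds at $10^{12}$ GeV. This explains why a TeV-scale scan does not see the lower branch.

At $10^{12}$ GeV it has $y=0.0864$, $\mu=-0.57$ and $\tan\beta=1.26$. Here $|X_t|=2.41$ exceeds $m_Q+m_U=1.84$. Eq. (2.13) with $\omega=0.98$ gives only $S\gtrsim350$, which does not settle whether this vacuum is long-lived.

### 3.3 High $\tan\beta$

The high $\tan\beta$ solution of [2] depends on $h_b$ and $h_\tau$, so it lies outside the count of section 2.2. We have not recomputed it. It does not compete with eq. (3.2): at $10^8$ GeV, $\tan\beta\ge10$ gives a tree-level $\lambda\ge0.059$, about four times the measured value.

The point favoured in [2] had $m_A\simeq1$ TeV and $\tan\beta>25$. At that mass ATLAS now excludes $\tan\beta>8$, although in a different benchmark scenario [20]. We leave open whether this branch survives for $M$ of a few TeV.

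## 4 Stability of Results

The count in section 2.2 is exact within the approximations listed in the Introduction. Those approximations fail near the end $y\to y_c$ of the lower branch, where $\tan\beta$ becomes large. In Table 2, $h_b^2/h_t^2<0.003$ throughout.

Eq. (2.13) is exact for the tree-level potential at zero temperature and without gravity. We have evaluated it with parameters at $M_S$, and at four scales only.

We now vary the ingredients of the $10^8$ GeV solution one at a time.

* **Top Yukawa coupling.** By eq. (2.12), a 1% increase in $g_t$ raises $\tan\beta$ by 0.01 and the tree-level $\lambda$ by 0.0003. It lowers $m_U^2$ by 0.013. The larger effect of the top mass is on $\lambda_{\rm SM}$, and is included in the errors in Table 2.
* **Boundary condition for $B$.** As in [2], set $B(M_X)=-2r_B$, which shifts eq. (2.6) by a constant. For $r_B=1.1$ we obtain $\tan\beta=1.43$, $\lambda=0.012$ and $S>3\times10^4$. For $r_B=0.9$ we obtain $\tan\beta=1.67$, $\lambda=0.020$ and, with $\omega=0.97$, $S>1400$. Since $y<2R$, a solution with $\mu>0$ would need $r_B<RP/2-\delta\simeq0.37$.
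* **Right-handed stop mass.** The value $m_U^2=0.19$ results from a cancellation, so it is sensitive to higher orders. If $m_U$ is lowered from 0.44 to 0.15 with everything else fixed, eq. (2.13) with $\omega=0.97$ still gives $S>590$.
* **Omitted corrections to $\lambda$.** Eq. (3.1) leaves out the one-loop terms that contain electroweak couplings. For example, the higgsino logarithm of [19] contributes about $-0.001$. We estimate the total uncertainty from such terms and from two-loop running at $\pm0.005$. This is an estimate and not a bound. It is well below the deficits of 0.038 and 0.016 in the first two columns of Table 2.

## 5 Conclusions

We have solved the EWSB conditions of the fluxed MSSM analytically in the top-dominated regime, from the TeV scale to about $10^{13}$ GeV. All solutions have $\mu<0$, and they form two branches.

* The upper branch carries exactly one solution at each scale and continues the known low $\tan\beta$ solution. Its Higgs boson is too light at $10^3$ and $10^5$ GeV, but has the observed mass near $10^8$ GeV. There the tunnelling action exceeds $2\times10^4$, whichever fields take part.
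* The lower branch is new. It exists precisely when $R<y_c$, which for the measured top mass holds at $10^{12}$ GeV but not at $10^8$ GeV.

The lifetime bound (2.13) does not rely on the flux boundary conditions. It gives a sufficient condition for longevity, read directly from the spectrum, for any flavour-diagonal MSSM point that meets its hypotheses.
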